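\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\KK{{\mathbb K}}
\newcommand\KKbar{\overline{\KK}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kx{\KK^\times}
\newcommand\Znn{\ZZ_{\ge 0}}
\newcommand\bfq{{\mathbf q}}
\newcommand\Abq{{\mathcal A}_\bfq}
\newcommand\Tbq{{\mathcal T}_\bfq}
\newcommand\Bbar{\overline{B}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fp{{\mathfrak p}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\charr{char}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title[Short proofs for quantum binomial ideals]{Short proofs for binomial ideals in\\ quantum tori and quantum affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


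\begin{abstract}
Goodearl proved that in a quantum torus or quantum affine space over a perfect field, radicals of binomial ideals are binomial, and that over an algebraically closed field so are all primitive ideals and all primes minimal over binomial ideals. We give short, self-contained proofs which treat the two kinds of algebra simultaneously. Each proof shows that an element of minimal support has at most two terms. For the radical, the two terms are found by one application of the linear independence of characters. No localization, induction on the number of variables, or theory of crossed products is needed, and the commutative case is not assumed. The explicit descriptions by lattices and characters are recovered separately.
\end{abstract}

\subjclass[2020]{16D25, 16D60, 16N40, 16S35, 16T20}

\keywords{quantum torus, quantum affine space, binomial ideal, radical, minimal prime, primitive ideal}

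\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the main results on binomial ideals in a quantum torus $\Tbq$ or a quantum affine space $\Abq$ over a field $\KK$. A \emph{binomial} is an element with one or two terms, and an ideal is \emph{binomial} if it has a generating set of binomials. We first recall how the subject has been approached.
\medskip

The commutative theory is due to Eisenbud and Sturmfels \cite{EiSt}. They classify the binomial ideals of a Laurent polynomial ring by characters of lattices, and they study a polynomial ring by cutting affine space into tori. For radicals, the difficulty lies in reassembling the pieces, since an intersection of binomial ideals is seldom binomial. They overcome it by elimination and two inductions on the number of variables.

Goodearl \cite{Goo} established the following quantum versions, which we prove here in full.
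\begin{itemize}
\item \emph{For algebraically closed $\KK$, every primitive ideal of $\Tbq$ or $\Abq$ is binomial.} [Theorem \ref{prim}]
\item \emph{For algebraically closed $\KK$, every prime minimal over a binomial ideal of $\Tbq$ or $\Abq$ is binomial.} [Theorem \ref{minprime}]
\item \emph{For perfect $\KK$, every binomial ideal of $\Tbq$ or $\Abq$ has a binomial radical.} [Theorem \ref{radical}]
\end{itemize}

The proof of the last statement in \cite{Goo}, the only earlier one known to us, follows the commutative plan. Quotients of $\Tbq$ by binomial ideals are identified as twisted group algebras, to which the semiprimeness theorems of \cite{MoPa, Pas} apply. Monoid gradings are constructed in order to contract binomial ideals from $\Tbq$ to $\Abq$. Finally, the elimination and intersection lemmas and both inductions of \cite{EiSt} are adapted, with the help of results of \cite{GolMic} on Ore extensions. The statement on minimal primes is reduced to \cite[Corollary 2.2]{EiSt}, and the one on primitive ideals to the stratification theory in \cite{BG}.

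We use none of these steps. An ideal is spanned by its elements of minimal support, so it suffices to take one such element and find two of its terms that are proportional modulo the ideal. For a primitive ideal, the ratio of two terms is an endomorphism of a simple module. For a minimal prime, $\ZZ$-gradings show that two terms have proportional powers. For a radical, we choose a term which lies in as few primes as possible, and Dedekind's lemma supplies a second term to go with it. The radical is never cut into pieces, so nothing has to be reassembled.

The ingredients have classical sources. Minimal support arguments are standard for quantum tori; see \cite{McPe, GoLe} for the ideal theory of these algebras and the primitive spectrum of $\Abq$. The choice of a term in Section \ref{sec.rad}, and the use there of characters extended by zero, are modelled on the archimedean components and semicharacters used for untwisted commutative semigroup algebras by Hewitt and Zuckerman \cite{HeZu}; see also \cite{Mun, Gil}. Tochimani and Villarreal \cite{ToVi} use Dedekind's lemma to show that vanishing ideals of monoids of points are binomial, and a related argument with minimal supports appears in \cite{AgLa}. Lemma \ref{null} is a known case of the noncommutative Nullstellensatz \cite[Chapter 9]{MR}, proved by the generic freeness method of Quillen \cite{Qui}. Our contribution is to make these ideas work directly with arbitrary coefficients and noncommuting variables.

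The three statements are completely proved in Sections \ref{sec.circ}--\ref{sec.rad}. Section \ref{sec.expl} is a supplement. It derives the explicit descriptions which accompany them in \cite{Goo}, by passing to the center as is done there. Altogether we obtain \cite[Theorems 3.9, 3.12, 3.14, 6.1, 6.5, 6.11]{Goo}, in the numbering of the arXiv version.

\subsection{Some notation and conventions}
Let $\KKbar$ be an algebraic closure of $\KK$, and let $p$ be the characteristic exponent: $p = \charr\KK$ if this is positive, and $p=1$ otherwise. Ideals are two-sided and modules are left modules. The \emph{radical} $\sqrt I$ is the intersection of the primes containing $I$.

An element $a$ of a ring $R$ is \emph{normal} when $aR=Ra$, and \emph{regular} when it is not a zero-divisor. We often use the fact that a nonzero normal element of a prime ring is regular. (If $ab=0$, then $aRb=Rab=0$, and symmetrically.)

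\section{Circuits and monomials}  \label{sec.circ}
We introduce the elements of minimal support and prove three elementary lemmas. The field $\KK$ is arbitrary in this section.

\subsection{}
Let $\bfq=(q_{ij})$ be an $n\times n$ matrix over $\kx$ with $q_{ii}=q_{ij}q_{ji}=1$. The algebra $\Abq$ has generators $x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, and $\Tbq$ is obtained by making the generators invertible. \emph{Throughout, $A$ denotes either $\Abq$ or $\Tbq$.} It has a basis of elements $x^\alpha := x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, where $\alpha$ runs over $\Znn^n$ or over $\Gamma:=\ZZ^n$, respectively.

A \emph{monomial} is an element $m=\lambda x^\alpha$ of $A$ with $\lambda\in\kx$, and $\deg m:=\alpha$. Each $f\in A$ is uniquely a sum of monomials of distinct degrees, its \emph{terms}, and $\supp f$ is the set of those degrees. Products of monomials are monomials, and degrees add. Every monomial $m$ is normal, because
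$$x_j m = q_j(m)\, m x_j$$
for scalars $q_j(m)\in\kx$. These depend only on $\deg m$ and are multiplicative in $m$. Given an ideal $N$, call two monomials $u$ and $m$ \emph{$N$-aligned} if $q_j(u)=q_j(m)$ whenever $x_j\notin N$.

\subsection{}
Borrowing a word from matroid theory, we call a nonzero element of an ideal $N$ a \emph{circuit of $N$} if its support is minimal under inclusion among the supports of nonzero elements of $N$. If a circuit has more than one term, then none of its terms is in $N$.

\begin{lemma}  \label{circuits}
Let $N$ be an ideal of $A$.

{\rm(a)} If $f$ is a circuit of $N$, and $g\in N$ has $\supp g\subseteq\supp f$, then $g\in\KK f$.

{\rm(b)} $N$ is spanned by its circuits. Hence $N$ is binomial provided every circuit with more than one term has two distinct terms $u$, $m$ such that $m-\mu u\in N$ for some $\mu\in\KK$.

{\rm(c)} Suppose each $x_j\notin N$ is regular modulo $N$, as happens when $N$ is prime or $A=\Tbq$. Then any two terms of a circuit of $N$ are $N$-aligned.
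\end{lemma}

\begin{proof}
(a) Subtract from $g$ a multiple of $f$ so as to remove one degree of $\supp f$. The result is zero by minimality.

(b) The support of a nonzero $g\in N$ contains that of a circuit, and subtracting a multiple of this circuit shortens $g$. So the circuits span $N$. Under the stated condition, they are all binomials by (a).

(c) Let $f$ be a circuit with terms $m_i$, and let $x_j\notin N$. Since $\bigl(\sum_i q_j(m_i)m_i\bigr)x_j = x_jf\in N$, we have $\sum_i q_j(m_i)m_i\in N$. By (a), the scalars $q_j(m_i)$ are all equal.
\end{proof}

The next lemma produces relations between powers of monomials, and the one after it extracts roots from such relations.

\begin{lemma}  \label{lattice}
Let $N$ be an ideal of $A$ and $F \supseteq \kx$ a multiplicatively closed set of monomials. Then
$$L(N,F) := \{\deg v'-\deg v \mid v,v'\in F,\ v'-v\in N\}$$
is a subgroup of $\Gamma$. If $u$, $m$ are monomials and $e(\deg m-\deg u)\in L(N,F)$ for some $e>0$, then $v(m^e-\lambda u^e)\in N$ for some $v\in F$ and $\lambda\in\kx$.
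\end{lemma}

\begin{proof}
Congruences modulo $N$ can be reversed and multiplied, so $L(N,F)$ is a subgroup. Write $e(\deg m-\deg u)=\deg v'-\deg v$ with $v$, $v'$ as in the definition. Comparing degrees, $vm^e=\lambda v'u^e$ for some $\lambda\in\kx$, and $\lambda v'u^e\equiv\lambda vu^e \pmod N$.
\end{proof}

\begin{lemma}  \label{roots}
Let $P$ be a prime ideal of $A$, and let $u$, $m$ be $P$-aligned monomials outside $P$ with $m^e-\lambda u^e\in P$. If $X^e-\lambda=\prod_{i=1}^e(X-\mu_i)$ in $\KK[X]$, then $m-\mu_iu\in P$ for some $i$.
\end{lemma}

\begin{proof}
Let $\gamma:=\deg u$. Then $um=\bigl(\prod_j q_j(m)^{\gamma_j}\bigr)mu$, and $\gamma_j=0$ whenever $x_j\in P$. The scalar is therefore unchanged when $m$ is replaced by $u$, so it equals $1$. Thus $u$ and $m$ commute, and $\prod_i(m-\mu_iu)\in P$. Each factor commutes up to a nonzero scalar with every $x_j\notin P$, and hence is normal modulo $P$. So some factor lies in $P$.
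\end{proof}

\section{Primitive ideals and minimal primes}  \label{sec.prime}
In this section $\KK$ is algebraically closed. We verify the condition of Lemma \ref{circuits}(b) for primitive ideals and for primes minimal over binomial ideals. The first case requires the Nullstellensatz, whose proof we include.

\begin{lemma}  \label{null}
Every endomorphism $\varphi$ of a simple $A$-module $W$ is a scalar.
\end{lemma}

\begin{proof}
If not, Schur's lemma makes $W$ a vector space over a rational function field $\KK(\varphi)$, whose action commutes with that of $A$. Choose monomials $y_1,\dots,y_k$ generating $A$ and a nonzero $w\in W$. The vectors $w_\alpha:=y_1^{\alpha_1}\cdots y_k^{\alpha_k}w$, for $\alpha\in\Znn^k$, span $W$ over $\KK$. Well-order $\Znn^k$ lexicographically, and call $\alpha$ \emph{redundant} if $w_\alpha$ is a $\KK(\varphi)$-linear combination of the $w_\beta$ with $\beta<\alpha$.

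Multiplying such an expression by $y_1^{\gamma_1}\cdots y_k^{\gamma_k}$ gives one for $w_{\alpha+\gamma}$, with the same coefficients up to factors in $\kx$. By Dickson's lemma, the set of redundant exponents has only finitely many componentwise minimal elements. So all the expressions may be chosen with coefficients in one ring $D=\KK[\varphi,h^{-1}]$, where $0\ne h\in\KK[\varphi]$. The $w_\alpha$ with $\alpha$ not redundant then span $W$ over $D$, and they are linearly independent over $\KK(\varphi)$. This forces $D=\KK(\varphi)$. But $(\varphi-\lambda)^{-1}\notin D$ when $h(\lambda)\neq0$.
\end{proof}

\begin{theorem}  \label{prim}
If $\KK$ is algebraically closed, every primitive ideal $P$ of $A$ is binomial.
\end{theorem}

\begin{proof}
Let $P$ be the annihilator of a simple module $W$, and let $u$, $m$ be distinct terms of a circuit of $P$. As $u$ is normal, its kernel and image in $W$ are submodules. Since $u\notin P$, it acts bijectively. The operator $u^{-1}m$ commutes with each $x_j\notin P$ by Lemma \ref{circuits}(c), and the other $x_j$ act as zero. By Lemma \ref{null}, this operator is a scalar $\mu$. Thus $m-\mu u\in P$, and Lemma \ref{circuits}(b) applies.
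\end{proof}

The next proof starts with the usual argument that minimal primes of a $\ZZ$-graded ring are homogeneous.

\begin{theorem}  \label{minprime}
If $\KK$ is algebraically closed, every prime $P$ minimal over a binomial ideal $I$ of $A$ is binomial.
\end{theorem}

\begin{proof}
Let $F$ be the set of monomials outside $P$, and $L:=L(P,F)$. Any homomorphism $\omega:\Gamma\to\ZZ$ vanishing on $L$ gives a $\ZZ$-grading of $A$, in which $x^\alpha$ has weight $\omega(\alpha)$. Let $P^*$ be the ideal spanned by the homogeneous elements of $P$. A binomial in $P$ either has all its terms in $P$ or is homogeneous, by definition of $L$. Hence $I\subseteq P^*\subseteq P$.

The ideal $P^*$ is prime. Indeed, given $a,b\notin P^*$, let $a'$, $b'$ be their highest components outside $P$, and choose a monomial $c$ with $a'cb'\notin P$. One component of $acb$ is congruent to $a'cb'$ modulo $P$, so $acb\notin P^*$. By minimality $P=P^*$, and so every circuit of $P$ is homogeneous.

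Now let $u$, $m$ be distinct terms of a circuit of $P$. Every such $\omega$ vanishes on $\deg m-\deg u$, so this element has finite order $e$ in $\Gamma/L$. By Lemma \ref{lattice} and the regularity of $F$ modulo $P$, we have $m^e-\lambda u^e\in P$ for some $\lambda\in\kx$. Lemmas \ref{circuits}(c) and \ref{roots} give $m-\mu u\in P$ for some $\mu\in\KK$, and Lemma \ref{circuits}(b) applies.
\end{proof}

\section{Radicals of binomial ideals}  \label{sec.rad}
We now verify the same condition for radicals. The argument depends only on Section \ref{sec.circ} and on Dedekind's lemma: distinct homomorphisms from a group to $\KKbar^\times$ are linearly independent over $\KKbar$.

\begin{theorem}  \label{radical}
If $\KK$ is perfect and $I$ is a binomial ideal of $A$, then $\sqrt I$ is binomial.
\end{theorem}

\begin{proof}
Let $f$ be a circuit of $\sqrt I$ with more than one term. For a monomial $m$, let $V(m)$ be the set of primes of $A$ containing both $I$ and $m$. Choose a term $u$ of $f$ such that $V(u)$ is minimal under inclusion among the terms of $f$, and set
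$$F:=\{\text{monomials } m \mid V(m)\subseteq V(u)\}.$$
Since monomials are normal, $V(mm')=V(m)\cup V(m')$. Also, $V(m)=V(m')$ if $m+m'\in I$. Consequently:
\begin{enumerate}
\item[(i)] $\kx\subseteq F$, and a product of monomials is in $F$ if and only if each factor is;
\item[(ii)] a binomial in $I$ has either all or none of its terms in $F$.
\end{enumerate}
Set $L:=L(I,F)$.
\smallskip

\textbf{Claim 1}: $f$ has a term $m\in F$, other than $u$, such that $e(\deg m-\deg u)\in L$ for some power $e$ of $p$.

Let $B$ be the subalgebra of $A$ spanned by $F$, and view it inside $\Bbar:=\KKbar\otimes_\KK B$. As $u$ is normal and $u\notin\sqrt I$, no power of $u$ is in $I$, and so none is in $\KKbar\otimes(I\cap B)$. Enlarge the latter to an ideal $Q$ of $\Bbar$ which is maximal subject to containing no power of $u$. Then $Q$ is prime.

Let $H$ be the group of homomorphisms $\Gamma\to\KKbar^\times$ that are trivial on $L$. By (i), each $\chi\in H$ defines a $\KK$-algebra homomorphism $\theta_\chi:A\to\Bbar$, given on monomials by
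$$\theta_\chi(m):=\begin{cases}\chi(\deg m)\,m &(m\in F)\\ 0&(m\notin F).\end{cases}$$
By (ii) and the definition of $L$, a binomial in $I$ is either killed by $\theta_\chi$, or lies in $I \cap B$ and is multiplied by a scalar. Hence $I\subseteq\theta_\chi^{-1}(Q)$. Moreover, $\theta_\chi^{-1}(Q)$ is prime: the image of $\theta_\chi$ spans $\Bbar$ over $\KKbar$, so $\theta_\chi(aAb)\subseteq Q$ implies $\theta_\chi(a)\Bbar\theta_\chi(b)\subseteq Q$. Since $f\in\sqrt I$, we conclude that $\theta_\chi(f)\in Q$. In other words, if $m_1=u,m_2,\dots,m_k$ are the terms of $f$ that lie in $F$, then
$$\sum_{i=1}^k\chi(\deg m_i)\,m_i\in Q \qquad \forall\; \chi\in H.$$

Apply a $\KKbar$-linear functional that vanishes on $Q$ but not on $u$. We obtain a linear relation among the characters $\chi\mapsto\chi(\deg m_i)$ of $H$, in which the first has a nonzero coefficient. By Dedekind's lemma, the first coincides with another. Thus, for some $m=m_i$ with $i>1$, the class $g$ of $\deg m-\deg u$ in $\Gamma/L$ is sent to $1$ by every $\chi\in H$.

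If the order of $g$ were not a power of $p$, we could map $g$ to a primitive $\ell$-th root of unity for some prime $\ell\ne p$. This character of $\ZZ g$ would extend to $\Gamma/L$, because $\KKbar^\times$ is divisible. The contradiction proves Claim 1.
\smallskip

By Lemma \ref{lattice} and the perfectness of $\KK$, there are $v\in F$ and $\mu\in\kx$ with
\begin{equation}  \label{powers}
v(m^e-\mu^eu^e)\in I.
\end{equation}

\textbf{Claim 2}: $m-\mu u$ lies in every prime $P\supseteq I$.

Since $m\in F$, the choice of $u$ forces $V(m)=V(u)$. So if $u\in P$, then also $m\in P$, and we are done. If $u\notin P$, then $P$ is disjoint from $F$, and \eqref{powers} gives $m^e-\mu^eu^e\in P$. This element is a circuit of $P$, as neither of its two terms is in $P$. By Lemma \ref{circuits}(c), $q_j(m)^e=q_j(u)^e$ whenever $x_j\notin P$. Because $e$ is a power of $p$, it follows that $m$ and $u$ are $P$-aligned. Lemma \ref{roots}, with $X^e-\mu^e=(X-\mu)^e$, now yields $m-\mu u\in P$.
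\smallskip

Therefore $m-\mu u\in\sqrt I$, and Lemma \ref{circuits}(b) completes the proof.
\end{proof}

\begin{remark}
Perfectness was used only to extract the root $\mu$ in \eqref{powers}. It cannot be dropped, even for commuting variables; see \cite[Lemma 29]{BGN} and \cite[Example 3.13]{Goo}.
\end{remark}

\section{Explicit descriptions in $\Tbq$ and $\Abq$}  \label{sec.expl}
This supplement identifies the ideals above in terms of lattices and characters. It rests on the well-known correspondence between ideals of $\Tbq$ and ideals of its center \cite[Proposition II.3.8]{BG}, which also follows from Lemma \ref{circuits}.

\subsection{}
Let $\Gamma_Z$ be the group of those $\alpha\in\Gamma$ for which $x^\alpha$ is central in $\Tbq$, and let $Z$ be the span of these $x^\alpha$. Since $\Gamma_Z$ is free abelian, we can fix monomials $z_\alpha=c(\alpha)x^\alpha$, for $\alpha\in\Gamma_Z$, such that $z_\alpha z_\beta=z_{\alpha+\beta}$. For a subgroup $L\subseteq\Gamma_Z$ and $\rho\in\Hom(L,\kx)$, let $I(L,\rho)$ be the ideal of $\Tbq$ generated by the $z_\alpha-\rho(\alpha)$ with $\alpha\in L$.

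\begin{lemma}  \label{center}
The maps $N\mapsto N\cap Z$ and $\fa\mapsto\fa\Tbq$ are inverse bijections between the ideals of $\Tbq$ and those of $Z$. They preserve inclusions and products, and hence primes, radicals and heights. Every proper binomial ideal of $\Tbq$ has the form $I(L,\rho)$.
\end{lemma}

\begin{proof}
If $u$ is a term of a circuit $f$ of a proper ideal $N$, then $u^{-1}f\in Z$ by Lemma \ref{circuits}(c). Thus $N=(N\cap Z)\Tbq$. The projection $\Tbq\to Z$ killing the noncentral monomials is $Z$-linear, so $\fa\Tbq\cap Z=\fa$. Extension clearly preserves inclusions and products.

A binomial in a proper ideal $N$ is a circuit with two terms, hence a unit times some $z_\alpha-\lambda$. So a proper binomial ideal $N$ equals $I(L,\rho)$, where $L$ is the group of those $\alpha\in\Gamma_Z$ for which $z_\alpha$ is congruent modulo $N$ to a scalar $\rho(\alpha)$.
\end{proof}

\subsection{}
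Given $(L,\rho)$, choose a basis $\beta_1,\dots,\beta_s$ of $\Gamma_Z$ and positive integers $d_i$ such that $d_1\beta_1,\dots,d_r\beta_r$ is a basis of $L$. Put $t_i:=z_{\beta_i}$ and $\lambda_i:=\rho(d_i\beta_i)$. Then $\fa:=I(L,\rho)\cap Z$ is generated by the $t_i^{d_i}-\lambda_i$ for $i\le r$, and
\begin{equation}  \label{smith}
Z/\fa\cong C[t_{r+1}^{\pm1},\dots,t_s^{\pm1}],\qquad C:=\bigotimes_{i=1}^r\KK[t_i]/\langle t_i^{d_i}-\lambda_i\rangle.
\end{equation}
This ring is nonzero, and $z_\alpha$ becomes a scalar in it only for $\alpha\in L$. So $I(L,\rho)$ is proper and determines $(L,\rho)$.

Recall that a prime $P$ is \emph{associated} to a module if there is a nonzero submodule all of whose nonzero submodules have annihilator $P$.

\begin{theorem}  \label{torus}
Let $L$ be a subgroup of $\Gamma_Z$ and $\rho\in\Hom(L,\kx)$.

{\rm(a)} If $L=\Gamma_Z$, then $I(L,\rho)$ is a maximal ideal. For algebraically closed $\KK$, all primitive ideals of $\Tbq$ arise in this way.

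{\rm(b)} Let $\KK$ be perfect, and let $L_p/L$ consist of the elements of $\Gamma_Z/L$ whose order is a power of $p$. Then $\rho$ has a unique extension $\rho'$ to $L_p$, and $\sqrt{I(L,\rho)}=I(L_p,\rho')$. In particular, $I(L,\rho)$ is radical in characteristic zero.

{\rm(c)} Let $\KK$ be algebraically closed, and let $L'/L$ be the torsion subgroup of $\Gamma_Z/L$. The primes minimal over $I(L,\rho)$ are the ideals $I(L',\rho')$ with $\rho'$ extending $\rho$. They have height $\rank L$, and they are exactly the associated primes of $\Tbq/I(L,\rho)$.
\end{theorem}

\begin{proof}
We use Lemma \ref{center} throughout.

(a) Here $Z/\fa=\KK$. Conversely, each $z_\alpha$ acts on a simple module as a scalar $\rho(\alpha)$, by Lemma \ref{null}. The annihilator then contains the maximal ideal $I(\Gamma_Z,\rho)$.

(b) Write $d_i=e_id_i'$, with $e_i$ a power of $p$ and $d_i'\ne0$ in $\KK$. The $d_i'\beta_i$ form a basis of $L_p$, and $\rho'$ must send $d_i'\beta_i$ to the unique $e_i$-th root $\lambda_i'$ of $\lambda_i$. The polynomials $t_i^{d_i'}-\lambda_i'$ are nilpotent modulo $\fa$. They are also separable, so the ring \eqref{smith} for $(L_p,\rho')$ is reduced.

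(c) The group $L'$ has basis $\beta_1,\dots,\beta_r$, so the extensions $\rho'$ correspond to choices of roots $\zeta_i=\rho'(\beta_i)$ of $t_i^{d_i}-\lambda_i$. Since $C$ is artinian, \eqref{smith} shows that $\fa$ has no embedded primes, and that its minimal primes are the ideals $\fp=\langle t_1-\zeta_1,\dots,t_r-\zeta_r\rangle$. These have height $r$, and $\fp\Tbq=I(L',\rho')$.

Each $Z/\fp$ embeds in $Z/\fa$, and $\Tbq$ is free over $Z$. So the prime ring $\Tbq/\fp\Tbq$ embeds as a module in $\Tbq/\fa\Tbq$, and $\fp\Tbq$ is associated. Conversely, suppose a prime $P$ is the annihilator of a submodule $M/\fa\Tbq$. Then $P$ is the largest ideal with $P(M\Tbq)\subseteq\fa\Tbq$, whence $P\cap Z=(\fa:M\Tbq\cap Z)$. A prime of $Z$ of this form is associated to $Z/\fa$, and so it is one of the $\fp$.
\end{proof}

\subsection{}
For $J\subseteq\{1,\dots,n\}$, let $\Tbq[J]$ be the quantum torus on the $x_j$ with $j\in J$. Define $\Gamma[J]_Z\subseteq\Gamma$ and the $z_\alpha$ as above, but for $\Tbq[J]$. Let $\alpha_-$ have entries $\max(-\alpha_i,0)$. For $\rho\in\Hom(\Gamma[J]_Z,\kx)$, let $P(J,\rho)$ be the ideal of $\Abq$ generated by
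$$x_j\quad(j\notin J)\qquad\text{and}\qquad(z_\alpha-\rho(\alpha))\,x^{\alpha_-}\quad(\alpha\in\Gamma[J]_Z).$$
This is the ideal denoted $I_{J,A}(\Gamma[J]_Z,\rho)$ in \cite{Goo}.

\begin{theorem}  \label{primAq}
Each $P(J,\rho)$ is a primitive ideal of $\Abq$. For algebraically closed $\KK$, there are no others.
\end{theorem}

\begin{proof}
The ring $S:=\Tbq[J]/I(\Gamma[J]_Z,\rho)$ is simple by Theorem \ref{torus}(a). Let $P\supseteq P(J,\rho)$ be the kernel of the natural map $\Abq\to S$ that kills the $x_j$ with $j\notin J$. Any monomial in $P$ involves one of these $x_j$. By Lemma \ref{circuits}(c), any other circuit of $P$ has two terms of degrees $\gamma$ and $\gamma+\alpha$, with $0\ne\alpha\in\Gamma[J]_Z$. By Lemma \ref{circuits}(a), it is a scalar multiple of $(z_\alpha-\rho(\alpha))x^\gamma$, and $\gamma\ge\alpha_-$ componentwise. Hence $P=P(J,\rho)$.

Set $y:=\prod_{j\in J}x_j$. If $W$ is a simple $\Abq/P$-module with $yW\ne0$, then the normal elements $x_j$, $j\in J$, act bijectively. So $W$ is an $S$-module, and its annihilator in $\Abq$ is $P$. It remains to find such a $W$. If $\deg y$ has finite order modulo $\Gamma[J]_Z$, a power of $y$ is a nonzero scalar modulo $P$, and any simple $\Abq/P$-module will do. Otherwise, a homomorphism $\Gamma/\Gamma[J]_Z\to\ZZ$ grades $\Abq/P$ so that the regular element $y$ has positive weight. Then $a(1-y)$ has at least two nonzero components for each $a\ne0$ in $\Abq/P$. Thus $1-y$ lies in a maximal left ideal, and we take for $W$ the quotient by that left ideal.

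Finally, let $\KK$ be algebraically closed and $W$ a simple $\Abq$-module. For $J:=\{j\mid x_jW\ne0\}$, the module $W$ is a simple $\Tbq[J]$-module. Its annihilator in $\Tbq[J]$ is some $I(\Gamma[J]_Z,\rho)$ by Theorem \ref{torus}(a), so its annihilator in $\Abq$ is $P(J,\rho)$.
\end{proof}

\end{document}
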